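\documentclass{amsart}
\usepackage{amssymb,a4wide,tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bF}{\mathbb F}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\nil}{\mathrm{nil}}
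\newcommand{\oh}{{\frac12}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\ur}{{\underline r}}
\newcommand{\ang}[1]{\langle#1\rangle}

\begin{document}
\title{Counting Higgs bundles with chains of subsheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Mozgovoy--Schiffmann formula for the number of semistable twisted Higgs bundles on a curve over a finite field. It rests on two elementary counting lemmas, and uses no Hall algebras, no theory of Eisenstein series and no mass formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the formula of Mozgovoy and Schiffmann \cite{MS} for the Donaldson--Thomas invariants of twisted Higgs bundles. Their proof ends with an appeal to Schiffmann's computation \cite[\S5]{Sch}, which depends on the Hall algebra of the curve and on Eisenstein series. We replace this machinery by two lemmas. One counts extensions, and the other counts subsheaves of finite colength.

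Fix a smooth projective geometrically connected curve $X$ of genus $g$ over $\bF_q$, a canonical divisor $K$, and a divisor $D$ of degree $l$. By a Higgs bundle we mean a vector bundle $E$ with a morphism $\te:E\to E(D)$. Semistable Higgs bundles of rank $r$ and degree $d$ form a groupoid $\cM_D(r,d)$. The problem is to find its volume $[\cM_D(r,d)]$, the number of isomorphism classes weighted by $1/|\Aut|$. Conjectural answers were given in \cite{HRV,Moz}. Schiffmann \cite{Sch} found a formula for $D=K$ and coprime $r,d$ in large characteristic, and \cite{MS} extended it. The conjectures were then deduced from these formulas by Mellit \cite{Me1} and by Mozgovoy and O'Gorman \cite{MO}.

We keep the notation of \cite{MS}. Put $\sH_D(r,d)=(-q^\oh)^{-lr^2}[\cM_D(r,d)]$ and define $\Om_D(r,d)$ by
\begin{equation}\label{eq:DT}
1+\sum_{d/r=\tau}\sH_D(r,d)w^rz^d
=\Exp\bigg(\frac{\sum_{d/r=\tau}\Om_D(r,d)w^rz^d}{q-1}\bigg),\qquad \tau\in\mathbb Q.
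\end{equation}
A vector bundle is \emph{positive} if all its Harder--Narasimhan (HN) slopes are $\ge0$. A Higgs bundle is positive if its underlying bundle is. Let $\sI_D^+(r,d)$ be $(-q^\oh)^{-lr^2}$ times the volume of all positive Higgs bundles of rank $r$ and degree $d$, and write
\[
\sI^+_D=\sum_{r,d}\sI^+_D(r,d)w^rz^d=\Exp\bigg(\frac{\sum_{r,d}\Om^+_D(r,d)w^rz^d}{q-1}\bigg).
\]
Define $\sH_D^+$ from $\Om_D^+$ as in \eqref{eq:DT}. Let $\cM_D^+(r,d)$ consist of the positive Higgs bundles that have no positive $\te$-invariant subsheaf of larger slope. The first theorem compares the two families of invariants.

\begin{theorem}\label{th:compare}
Let $l\ge2g-2$, $r\ge1$ and $d\ge\binom r2\max(l,0)$. Then
\[
\Om_D(r,d)=\Om_D^+(r,d),\qquad \sH_D(r,d)=\sH_D^+(r,d)=(-q^\oh)^{-lr^2}[\cM_D^+(r,d)].
\]
\end{theorem}

Counting only nilpotent $\te$ gives invariants $\sI^+_{D,\nil}$ and $\Om^+_{D,\nil}$. The second theorem reduces the problem to these.

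\begin{theorem}\label{th:nil}
If $l>2g-2$, then $\Om_D^+(r,d)=\Om^+_{K-D,\nil}(r,d)$. For the canonical divisor, $\Om_K^+(r,d)=q\,\Om^+_{0,\nil}(r,d)$.
\end{theorem}

The explicit formula involves the zeta function $Z(z)$ of $X$. Put $\tZ(z)=z^{1-g}Z(z)$. Let $Z^*$ agree with $Z$, except that
\[
Z^*(q^{-1})=\kappa:=q^{1-g}\frac{|\Pic^0(X)|}{q-1}.
\]
Let $\la=(1^{r_1},\dots,t^{r_t})$ be a partition with $n=\sum r_i$ parts and conjugate $\la'$. We write $r_{<i}=\sum_{k<i}r_k$, and similarly for other inequalities. Put
\[
\ang{\la,\la}=\sum_k(\la_k')^2,\qquad n(\la')=\sum_k(k-1)\la'_k,\qquad
J_\la(z)=\prod_{s\in\la}Z^*(q^{-1-l(s)}z^{a(s)}),
\]
where $a(s)$ is the arm and $l(s)$ the leg of the box $s$. For a function $f$ of $z_1,\dots,z_n$ define
\[
\Sym f=\frac1{\prod_{i<j}\tZ(z_i/z_j)}\sum_{\sigma\in\mathfrak S_n}\sigma\Big[f\prod_{i<j}\tZ(z_i/z_j)\Big],
\qquad
L=\Sym\frac1{(1-z_1)\prod_{i<n}(1-qz_{i+1}/z_i)}.
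\]
Let $I_\la=\{1,\dots,n\}\setminus\{r_{\le1},\dots,r_{\le t}\}$. Let $\widetilde H_\la$ be the iterated residue of $L\prod_{j\in I_\la}dz_j/z_j$ along the hyperplanes $z_j=qz_{j+1}$, $j\in I_\la$. The poles are at most simple (Lemma \ref{lm:poles}), so
\begin{equation}\label{eq:res}
\widetilde H_\la=\Big[L\prod_{j\in I_\la}(1-qz_{j+1}/z_j)\Big]_{z_j=qz_{j+1},\ j\in I_\la}.
\end{equation}
This is a function of the variables $z_{1+r_{<i}}$ with $r_i>0$. The substitution $z_{1+r_{<i}}=q^{-r_{<i}}z^i$ turns it into a function $H_\la(z)$.

\begin{theorem}\label{th:main}
If $l\le0$, then
\[
\sum_{r,d}\sI^+_{D,\nil}(r,d)w^rz^d
=\sum_\la(-q^\oh)^{(2g-2-l)\ang{\la,\la}}z^{-l\,n(\la')}J_\la(z)H_\la(z)w^{|\la|}.
\]
The term indexed by $\la$ counts the pairs of generic Jordan type $\la$.
\end{theorem}

Tensoring with a line bundle of degree one gives $\Om_D(r,d+r)=\Om_D(r,d)$. The following combination of the three theorems therefore determines $[\cM_D(r,d)]$ in every rank and degree.

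\begin{corollary}\label{cor:main}
Let $l>2g-2$ and $\varepsilon=1$, or let $D=K$ and $\varepsilon=q$. For $d\ge\binom r2\max(l,0)$, the invariant $\Om_D(r,d)$ is the coefficient of $w^rz^d$ in
\[
\varepsilon(q-1)\Log\sum_\la(-q^\oh)^{l\ang{\la,\la}}z^{(l-2g+2)n(\la')}J_\la(z)H_\la(z)w^{|\la|}.
\]
\end{corollary}

These theorems are Theorems 1.2--1.4 of \cite{MS}, with two necessary corrections. First, the factor $z^{-l\,n(\la')}$ is missing there. The corrected formula appears in \cite[\S3]{MO}; see also Remark \ref{rm:z}. Second, the last equality of Theorem \ref{th:compare} is asserted there without a bound on $d$. In that generality it is false (Remark \ref{rm:HN}), but the count of semistable Higgs bundles does not need it. Our use of $\max(l,0)$ in place of $l$ only excludes negative degrees, where there are no positive bundles.

The difficulty lies in Theorem \ref{th:main}. The outline of our proof is Schiffmann's \cite{Sch}: pass from nilpotent pairs to flags, count complete flags by cutting the HN filtration at slope zero, and reach partial flags by residues. In \cite{Sch}, and in its motivic version \cite{FSS}, the last two steps use the Hall algebra of coherent sheaves with its coproduct and Hecke operators, the constant terms of Eisenstein series, Harder's residue theorem \cite{Har} and Siegel's mass formula. Mellit \cite{Me2} studies the same strata through local modifications and Macdonald polynomials. We follow him in working with dual bundles and kernels.

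The simplification comes from using chains of \emph{arbitrary subsheaves of a vector bundle}. Nilpotent pairs produce such chains, and the class of such chains is preserved by the HN cut. As a result, each of our two lemmas serves twice. Lemma \ref{lm:ext} counts both the nilpotent pairs over a chain and the extensions of chains. Lemma \ref{lm:sat} produces both $J_\la$ and the zeta factors in $\Sym$. The function $L$ then comes from a telescoping sum, and its residues from the Riemann--Roch theorem. Convergence and rationality are obtained along the way. We also prove Theorem \ref{th:nil} without counting indecomposable bundles. No result of the papers cited above is assumed.

\section{Positive Higgs bundles}

\subsection{Conventions}\label{sec:conv}
We use the following standard facts.
\begin{enumerate}
\item Serre duality, and the Riemann--Roch formula for $\chi=\dim\Hom-\dim\Ext^1$:
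\[\chi(E,F)=(1-g)\rk E\rk F+\rk E\deg F-\rk F\deg E.\]
\item Vector bundles and Higgs bundles have unique HN filtrations, and these commute with finite extensions of $\bF_q$. There are no nonzero morphisms from an object with slopes $>\tau$ to one with slopes $\le\tau$.
\item There are finitely many positive bundles of given rank and degree. A bundle has finitely many subsheaves of given rank and degree.
\item The function $Z$ is rational, has a simple pole at $q^{-1}$, and satisfies $\tZ(y/q)=\tZ(1/y)$. The series $Z(y)$ and $1/Z(y)$ converge absolutely for $|y|<q^{-1}$. There are $|\Pic^0(X)|$ line bundles of each degree.
\end{enumerate}
All counts are made simultaneously for the curves $X_m=X\otimes\bF_{q^m}$. The Adams operator $\psi_m$ replaces $X$ by $X_m$ and $q^\oh,w,z$ by their $m$-th powers. We put $\Exp f=\exp\sum_m\psi_m(f)/m$, with inverse $\Log$. Isomorphisms of extensions are required to be the identity on both ends.

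\subsection{Comparison of invariants}
The next two lemmas are essentially in \cite[\S\S2,3]{MS}. We give direct proofs.

\begin{lemma}\label{lm:higgsext}
Let $l\ge2g-2$. Let $P,Q$ be Higgs bundles such that every slope in the Higgs HN filtration of $P$ exceeds every slope in that of $Q$. Then the Higgs extensions of $Q$ by $P$ have volume $q^{l\rk P\rk Q}$.
\end{lemma}

\begin{proof}
An extension of the underlying bundles has a compatible Higgs field exactly when its class is killed by
\begin{equation}\label{eq:obstr}
\Ext^1(Q,P)\to\Ext^1(Q,P(D)),\qquad \xi\mapsto\te_P\xi-\xi\te_Q.
\end{equation}
The compatible fields then form a torsor over $\Hom(Q,P(D))$. By Serre duality, the cokernel of \eqref{eq:obstr} is dual to the space of Higgs morphisms $P\to Q(K-D)$, which is zero. An extension of bundles has automorphism group $\Hom(Q,P)$. So the volume is $q^{\chi(Q,P(D))-\chi(Q,P)}=q^{l\rk P\rk Q}$.
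\end{proof}

\begin{lemma}\label{lm:pos}
A semistable Higgs bundle $(E,\te)$ of rank $s$ and slope $\ge\frac{s-1}2\max(l,0)$ is positive.
\end{lemma}

\begin{proof}
List the HN slopes of the bundle $E$ with multiplicities as $\mu_1\le\dots\le\mu_s$. At a jump larger than $l$, the corresponding HN subbundle would be $\te$-invariant and destabilizing. Hence $\mu_i\le\mu_1+(i-1)\max(l,0)$. Averaging over $i$ gives $\mu_1\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compare}]
Put $\tau=d/r$ and consider a Higgs bundle of rank $\le r$. By Lemma \ref{lm:pos}, its Higgs HN factors of slope $\ge\tau$ are positive. Positivity passes to quotients and extensions. So the Higgs bundle is positive if and only if its HN quotient with slopes $<\tau$ is positive. Lemma \ref{lm:higgsext} now gives
\[
\sI_D^+\equiv R\cdot\prod_{\mu\ge\tau}\Big(1+\sum_{d'/r'=\mu}\sH_D(r',d')w^{r'}z^{d'}\Big)\pmod{w^{r+1}},
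\]
where $R-1$ contains only monomials of slope $<\tau$. Apply $\Log$ and take the terms of slope $\tau$. This gives $\Om_D^+(r',d')=\Om_D(r',d')$ for $d'/r'=\tau$ and $r'\le r$, and hence $\sH_D^+(r,d)=\sH_D(r,d)$.

In rank $r$ and degree $d$, a semistable Higgs bundle is positive, and so is the first HN subobject of an unstable one. Thus $\cM_D^+(r,d)=\cM_D(r,d)$.
\end{proof}

\begin{remark}\label{rm:HN}
We show that $\sH_D^+(r,d)=(-q^\oh)^{-lr^2}[\cM_D^+(r,d)]$ can fail for small $d>0$. This remark is not used later. The equality is clear for $d=0$. Take $X=\mathbb P^1$ and $l=5$, and suppose that it holds for all $r,d$.

For positive $P,Q$ of degree $\le5$ the target of \eqref{eq:obstr} vanishes, so the conclusion of Lemma \ref{lm:higgsext} holds. Hence $\sI_D^+(4,5)$ also counts Higgs bundles equipped with a filtration whose factors lie in $\cM_D^+$ and have strictly decreasing slopes. Every positive Higgs bundle has such a filtration: among its positive invariant subsheaves of maximal slope take one of maximal rank, and repeat in the quotient. So in rank $4$ and degree $5$ the filtration must be unique.

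Now give $N=\cO(4)\oplus\cO(-1)$ the field $\left(\begin{smallmatrix}0&f\\1&0\end{smallmatrix}\right)$, where $f\in H^0(\cO(10))$ is not a square. Then $N$ has no invariant subsheaf of rank one. The Euler sequence gives
\[0\to N\to B=\cO(4)\oplus\cO^2\to\cO(1)\to0,\]
and the field extends to $B$ because $\Ext^1(\cO(1),N(D))=0$. An invariant subsheaf of $B$ of rank one embeds in $\cO(1)$. One of rank two lies in $N$, and so is not positive. Thus $B\in\cM_D^+(3,4)$. The pushout $(B\oplus B)/N$ has rank $4$ and degree $5$. It contains two copies of $B$, each with quotient $\cO(1)$, which contradicts uniqueness.
\end{remark}

\subsection{Reduction to nilpotent fields}

\begin{proof}[Proof of Theorem \ref{th:nil}]
For a bundle $E$ of rank $r$, Riemann--Roch and Serre duality give
\[\dim\Hom(E,E(D))-\dim\Hom(E,E(K-D))=r^2(l+1-g).\]
Hence $\sI_D^+=\sI_{K-D}^+$, as observed in \cite{MS}. If $\deg(K-D)<0$, every $(K-D)$-twisted field is nilpotent, since its characteristic coefficients are sections of line bundles of negative degree. This proves the first claim.

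For the second we compute $\sI_K^+=\sI_0^+$ by primary decomposition (cf.\ \cite[\S2]{Me2}). A bundle with an endomorphism $\te$ splits canonically into summands indexed by the monic irreducible $f\in\bF_q[x]$, with $f(\te)$ nilpotent on the $f$-summand. If $\deg f=e$, the completion of $\bF_q[x]$ at $f$ is a power series ring over $\bF_{q^e}$. So direct image identifies nilpotent pairs on $X_e$ with the possible $f$-summands. It multiplies rank and degree by $e$. It also preserves HN slopes, because the pullback of a direct image is the sum of the Galois conjugates.

Write $\sI^+_{0,\nil}=\Exp h$, and let $a_e$ be the number of $f$ of degree $e$. As $\sum_{e\mid m}ea_e=q^m$, we obtain
\[
\log\sI_0^+=\sum_{e,k}\frac{a_e}k\psi_{ek}(h)=\sum_m\frac{q^m}m\psi_m(h)=\log\Exp(qh).\qedhere
\]
\end{proof}

\section{Chains of subsheaves}

A \emph{chain} is a sequence $F=(F_1\supset\dots\supset F_t\supset F_{t+1}=0)$ of subsheaves of a vector bundle $F_1$. Put
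\[\gr_iF=F_i/F_{i+1},\qquad r_i=\rk\gr_iF,\qquad d_i=d_i(F)=-\deg\gr_iF.\]
We call $\ur=(r_1,\dots,r_t)$ the \emph{type} of $F$; zero entries are allowed. A \emph{flag} is a chain for which all $\gr_iF$ are vector bundles. Saturating the terms of a chain in $F_1$ gives a flag. For two chains of the same length put
\[\chi(F,F')=\sum_i\chi(\gr_iF,F'_i)=\sum_{i\le j}\chi(\gr_iF,\gr_jF').\]
The \emph{weight} of $F$ is the following monomial in $u=(u_1,\dots,u_t)$:
\begin{equation}\label{eq:weight}
W_u(F)=q^{\chi(F,F)}\prod_i(q^{r_{<i}}u_i)^{d_i}
=q^{(1-g)\sum_{i\le j}r_ir_j}\prod_i(q^{r_{>i}}u_i)^{d_i}.
\end{equation}
The two expressions agree by Riemann--Roch. The \emph{series} of a class of chains is $\sum W_u(F)/|\Aut F|$, summed over its isomorphism classes.

\subsection{Extensions}
The first lemma is a form of the extension counts of \cite{GHS} and \cite[\S5]{MS}.

\begin{lemma}\label{lm:ext}
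In the diagram of coherent sheaves
\[
\begin{tikzcd}
0\rar&A'\rar\dar&B'\rar\dar[dashed]&C'\rar\dar[hook]&0\\
0\rar&A\rar[dashed]&B\rar[dashed]&C\rar&0
\end{tikzcd}
\]
fix the exact top row, the morphism $A'\to A$ and the inclusion $C'\subset C$. The groupoid of completions to a commutative diagram with exact bottom row has volume $q^{-\chi(C/C',A)}$.
\end{lemma}

\begin{proof}
A bottom row admits a middle arrow if and only if its restriction to $C'$ has the same class as the pushout of the top row. The middle arrows then form a torsor over $\Hom(C',A)$. The restriction $\Ext^1(C,A)\to\Ext^1(C',A)$ is surjective, since $X$ is a curve. Dividing by the automorphisms of the bottom row, we get the volume
\[
\frac{|\Ext^1(C,A)|}{|\Ext^1(C',A)|}\cdot\frac{|\Hom(C',A)|}{|\Hom(C,A)|}=q^{-\chi(C/C',A)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:ext}
\textup{(1)} The termwise exact sequences of chains $0\to P\to F\to Q\to0$ with given $P,Q$ have volume $q^{-\chi(Q,P)}$.

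\textup{(2)} The series of all flags of type $(1^n)$ with given $d_1,\dots,d_n$ is $\kappa^n\prod_i(q^{i-1}u_i)^{d_i}$.
\end{corollary}

\begin{proof}
(1) Construct $F_t,\dots,F_1$ in turn by the lemma. The middle arrows are automatically injective, and $F_i$ contributes $q^{-\chi(\gr_iQ,P_i)}$.

(2) The choices of the line bundle $\gr_iF$ have volume $\kappa q^{g-1}$. By the lemma with zero top row, its extensions by $F_{i+1}$ have volume $q^{-\chi(\gr_iF,F_{i+1})}$. The total volume is $\kappa^nq^{-\chi(F,F)}$.
\end{proof}

\subsection{Saturation}
The second lemma comes from the classical count of sublattices (cf.\ \cite{Bif}).

\begin{lemma}\label{lm:sat}
Let $\bar F$ be a flag of type $\ur$. The sum of $W_u(F)$ over the chains $F$ with $F_1=\bar F_1$ and saturation $\bar F$ is
\[W_u(\bar F)\prod_{i<j}\prod_{k=1}^{r_j}Z(q^{-k}u_j/u_i).\]
\end{lemma}

\begin{proof}
Let $V$ be any flag, of type $(s_1,\dots,s_m)$. For $V'\subset V_1$ of finite colength, let $c_j$ be the colength of $(V'\cap V_j)/(V'\cap V_{j+1})$ in $\gr_jV$. We claim that
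\begin{equation}\label{eq:quot}
\sum_{V'}\prod_jy_j^{c_j}=\prod_j\prod_{k=0}^{s_j-1}Z(q^{s_{<j}+k}y_j).
\end{equation}
After refining the flag we may assume that all $s_j=1$. Then $V'$ is specified by three data: its image $N$ in $V_1/V_m$, an effective divisor $C$ with $V'\cap V_m=V_m(-C)$, and a splitting of the induced extension of $N$ by $V_m/V_m(-C)$. As $N$ is locally free of rank $m-1$, there are $q^{(m-1)\deg C}$ splittings. Summing over $C$ gives $Z(q^{m-1}y_m)$, and \eqref{eq:quot} follows by induction.

Now choose $F_2,\dots,F_t$ in turn. The sheaf $F_{i+1}$ is an arbitrary subsheaf of finite colength in $F_i\cap\bar F_{i+1}$. Let $c_{ij}$ be its colengths with respect to the flag $(F_i\cap\bar F_j)_{j>i}$. The colength of $F_k$ in $\bar F_k$ is $\sum_{i<k\le j}c_{ij}$. So each unit of $c_{ij}$ raises $d_j$ by one and lowers $d_i$ by one. By \eqref{eq:weight} it multiplies the weight by $y_j=q^{-r_{i+1}-\dots-r_j}u_j/u_i$. With these values, \eqref{eq:quot} is the product of the asserted factors with first index $i$.
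\end{proof}

Call a bundle \emph{negative} if its dual is positive, and a chain negative if $F_1$ is. Put
\[
\kappa_\ur=\prod_j\prod_{k=1}^{r_j}Z^*(q^{-k}),\qquad
J_\ur(u)=\kappa_\ur\prod_{i<j}\prod_{k=1}^{r_j}Z(q^{-k}u_j/u_i).
\]
Let $G_\ur(u)$ be the series of negative flags of type $\ur$, divided by $\kappa_\ur$. By Lemma \ref{lm:sat},
\begin{equation}\label{eq:chains}
\text{the series of negative chains of type $\ur$ is }J_\ur(u)G_\ur(u).
\end{equation}
The same relation between chains and flags holds under any other condition on $F_1$. In a series of flags, indices with $r_i=0$ can be deleted without changing anything.

\section{Counting flags}

\subsection{Complete flags}
Here the type is $(1^n)$, and we identify $u_i$ with the variable $z_i$ in $\Sym$ and $L$. Put $x_i=q^{i-1}u_i$ and $J_n=J_{(1^n)}$. We use the functional equation in the form
\begin{equation}\label{eq:fe}
q^{1-g}\frac{Z(y)}{Z(y/q)}=\frac{\tZ(y)}{\tZ(1/y)}.
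\end{equation}

Call a bundle \emph{strictly positive} if all its HN slopes are $>0$. For $d\in\mathbb Z$, let $\kappa^nG_{n,d}$ be the series of flags of type $(1^n)$ with $\deg F_1=-d$, where $F_1$ is negative if $d\ge0$ and strictly positive if $d<0$. By Corollary \ref{cor:ext}(2), the coefficient of $\prod x_i^{d_i}$ in $G_{n,d}$ lies in $[0,1]$. It vanishes unless every $d_k+\dots+d_n=-\deg F_k$ is $\ge\min(0,d)$. Hence $G_{n,d}$ converges absolutely on
\[U=\{|x_1|>\dots>|x_n|>0\}.\]

\begin{proposition}\label{pr:full}
On $U$ we have $G_{n,d}=\Sym C_{n,d}$, where
\[
C_{n,d}(u)=\frac1{\prod_{i<n}(1-x_{i+1}/x_i)}\cdot
\begin{cases}x_1^d&\text{if }d\ge0,\\ x_1^{-1}x_n^{d+1}&\text{if }d<0.\end{cases}
\]
In particular $G_{(1^n)}=\sum_{d\ge0}G_{n,d}=L$ on the part of $U$ where $|x_1|<1$.
\end{proposition}

\begin{proof}
For $n=1$ both sides equal $x_1^d$. Let $n\ge2$ and argue by induction.

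\smallskip
\emph{Step 1: cutting at slope zero.}
Let $\Sigma$ be the series of all chains of type $(1^n)$ with $\deg F_1=-d$. By Corollary \ref{cor:ext}(2) and Lemma \ref{lm:sat},
\[\Sigma=J_n\cdot\sum_{d_1+\dots+d_n=d}x_1^{d_1}\cdots x_n^{d_n}.\]
The series $J_n$ is homogeneous of degree zero and converges at $x_1=\dots=x_n$. So all monomials of degree $d$ in $x$ have the same finite coefficient in $\Sigma$, and
\begin{equation}\label{eq:delta}
(x_1-x_2)\Sigma=0.
\end{equation}

Each $F_1$ has a unique strictly positive subbundle $P_1$, possibly zero, with negative quotient. Setting $P_i=P_1\cap F_i$ and $Q_i=F_i/P_i$ presents $F$ as an extension of chains. The types $\underline a$ of $Q$ and $\underline b$ of $P$ are the indicator functions of a subset $S\subset\{1,\dots,n\}$ and of its complement $T$. The cases $S=\varnothing$ and $T=\varnothing$ together contribute $J_nG_{n,d}$. Thus
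\begin{equation}\label{eq:cut}
\Sigma=J_nG_{n,d}+\sum_{0<|S|<n}\Sigma_S,
\end{equation}
where $\Sigma_S$ is the series of chains with given $S$.

Fix $S$. Put $k=|S|$ and $v_i=q^{-b_i}u_i$. Let $\nu$ be the number of pairs $i<j$ with $i\in T$ and $j\in S$. By Riemann--Roch,
\[-\chi(Q,P)=(g-1)\sum_{i\le j}a_ib_j+\sum_ja_{\le j}\,d_j(P)-\sum_ib_{\ge i}\,d_i(Q).\]
Since $d_i(F)=d_i(P)+d_i(Q)$, the second expression in \eqref{eq:weight} gives
\[q^{-\chi(Q,P)}W_u(F)=q^{(1-g)\nu}\,W_v(Q)\,W_{q^ku}(P).\]
The integer $m=-\deg Q_1$ is at least $m_0=\max(0,d+1)$. By Corollary \ref{cor:ext}(1) and Lemma \ref{lm:sat},
\begin{equation}\label{eq:S}
\Sigma_S=q^{(1-g)\nu}J_{\underline a}(v)J_{\underline b}(u)\sum_{m\ge m_0}G_{k,m}(u_S)\,G_{n-k,d-m}(q^ku_T),
\end{equation}
where $u_S$ and $u_T$ are the subsequences of $u$ indexed by $S$ and $T$. The product $J_{\underline a}(v)J_{\underline b}(u)$ has one zeta factor for each pair $i<j$. It is $Z(u_j/u_i)$ for the $\nu$ pairs above, and $Z(q^{-1}u_j/u_i)$ for the others. So \eqref{eq:fe} gives an identity of rational functions
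\begin{equation}\label{eq:GK}
q^{(1-g)\nu}J_{\underline a}(v)J_{\underline b}(u)=J_n(u)\prod_{\substack{i\in T,\ j\in S\\ i<j}}\frac{\tZ(u_j/u_i)}{\tZ(u_i/u_j)}.
\end{equation}

\smallskip
\emph{Step 2: summing the pieces.}
Consider the nonempty open set where $|v_i|>q|v_{i+1}|$ for all $i<n$ and $|v_1|<q^n|v_n|$. There $|u_j|<|u_i|$ for $i<j$, and each series $J$ or $G$ in \eqref{eq:S} converges. By induction, the sum over $m$ is a finite combination of geometric series, with rational functions as coefficients. Their ratios are $q^{1-n}u_j/u_i=q^{-n}v_j/v_i$ with $j\in S$ and $i\in T$, and these have absolute value $<1$. The coefficients of $\Sigma_S$ are nonnegative, so absolute convergence can be tested at positive real points. Hence $\Sigma_S$ converges absolutely to a rational function $R_S$ on a nonempty open set, which depends on $S$.

Group the permutations in $\Sym$ according to $S=\sigma\{1,\dots,k\}$. Then \eqref{eq:S}, \eqref{eq:GK} and the induction hypothesis give $\sum_{|S|=k}R_S=J_n\Sym B_k$, where $B_k$ is the rational function
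\begin{align*}
B_k&=\sum_{m\ge m_0}C_{k,m}(u_1,\dots,u_k)\,C_{n-k,d-m}(q^ku_{k+1},\dots,q^ku_n)\\
&=\frac{x_{k+1}^{-1}-x_k^{-1}}{\prod_{i<n}(1-x_{i+1}/x_i)}\sum_{m\ge m_0}x_1^mx_n^{d+1-m}
=\frac{x_{k+1}^{-1}-x_k^{-1}}{x_1^{-1}-x_n^{-1}}\,C_{n,d}.
\end{align*}
The sum $B_1+\dots+B_{n-1}$ telescopes to $-C_{n,d}$. Therefore $\sum_SR_S=-J_n\Sym C_{n,d}$.

\smallskip
\emph{Step 3: clearing denominators.}
We finish with a device familiar from lattice point counting \cite{Law}. Choose a nonzero polynomial $\Delta$, divisible by $x_1-x_2$, such that all $\Delta R_S$ are polynomials. By uniqueness of Laurent expansions, $\Delta\Sigma_S=\Delta R_S$ as formal series. Multiplying \eqref{eq:cut} by $\Delta$ and using \eqref{eq:delta}, we get
\[\Delta J_nG_{n,d}=-\sum_S\Delta R_S=\Delta J_n\Sym C_{n,d}.\]
The left side converges on $U$, and there we may cancel $\Delta J_n$.
\end{proof}

\subsection{Partial flags}
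We first justify \eqref{eq:res}, as in \cite[\S3]{Me1}.

\begin{lemma}\label{lm:poles}
The function $L\prod_{j\in I_\la}(1-qz_{j+1}/z_j)$ is regular at the generic point of the locus $z_j=qz_{j+1}$, $j\in I_\la$.
\end{lemma}

\begin{proof}
The only constant ratios on this locus have the form $z_j/z_i=q^{i-j}$. The $\sigma$-term of $L$ has a factor \eqref{eq:fe}, with $y=z_j/z_i$, for each $i<j$ such that $j$ precedes $i$ in $(\sigma(1),\dots,\sigma(n))$. This factor is regular at $y=q^{-2},q^{-3},\dots$ and has a simple pole at $y=q^{-1}$. The only other factors that can be singular are $(1-qz_{i+1}/z_i)^{-1}$, which occur when $i$ immediately precedes $i+1$. For a given pair $i,i+1$ these two cases exclude each other.
\end{proof}

The next argument takes the place of Harder's theorem. For the interpretation of its residues as limits, compare \cite[\S1.5]{FSS}.

\begin{proposition}\label{pr:partial}
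Let $\la=(1^{r_1},\dots,t^{r_t})$. Under the identification $u_i=z_{1+r_{<i}}$, the series $G_\ur$ is an expansion of $\widetilde H_\la$. At $u_i=q^{-r_{<i}}z^i$ it becomes the Taylor series of $H_\la(z)$.
\end{proposition}

\begin{proof}
Delete the zero entries of $\ur$. Put $y_1=z_1$ and $y_j=qz_j/z_{j-1}$ for $j>1$. On the locus in \eqref{eq:res}, all $y_j$ other than the $y_{1+r_{<i}}$ equal $1$, and
\[W_u(F)=q^{\chi(F,F)}\prod_iy_{1+r_{<i}}^{-\deg F_i}.\]
So $G_\ur$ is a power series in the variables $y_{1+r_{<i}}$. We show that its coefficients lie in $[0,1]$ and that it converges to $\widetilde H_\la$ on the open unit polydisc. This suffices, because the final substitution sends each of these variables to a positive power of $z$.

We use descending induction on the length of $\ur$, with $n$ fixed. The case $(1^n)$ was treated above. Suppose that $m=r_i\ge2$, and let $\ur'$ be obtained by replacing $r_i$ with the two entries $m-1,1$. A flag $F'$ of type $\ur'$ is a flag $F$ of type $\ur$ together with a line subbundle $M$ of $V=\gr_iF$. If $\deg M=-e$, then
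\[\chi(F',F')-\chi(F,F)=-\chi(M,V/M)=1-g-me-\chi(\cO,V).\]

Let $\alpha_e$ be the number of rank one subsheaves of $V$ of degree $-e$, and $\beta_e$ the number of saturated ones. Both vanish for $e\ll0$, and $\sum\alpha_ey^e=Z(y)\sum\beta_ey^e$. By Riemann--Roch,
\[\alpha_e=\frac{|\Pic^0(X)|}{q-1}\big(q^{me+\chi(\cO,V)}-1\big)\qquad\text{for }e\gg0.\]
The series $1/Z(y)$ converges absolutely at $y=q^{-m}$. Therefore
\[\lim_{e\to\infty}\beta_e\,q^{1-g-me-\chi(\cO,V)}=\frac\kappa{Z(q^{-m})}=\frac{\kappa_{\ur'}}{\kappa_\ur}.\]

Let $y$ be the additional variable of $G_{\ur'}$. Only finitely many flags $F$ contribute to a given coefficient of $G_\ur$. So this coefficient is the limit of the corresponding coefficients of $G_{\ur'}$ as the exponent of $y$ tends to infinity. In particular it lies in $[0,1]$. Abel's theorem and dominated convergence now give
\[G_\ur=\lim_{y\to1^-}(1-y)G_{\ur'}\]
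on the unit polydisc. By induction and Lemma \ref{lm:poles}, this limit is \eqref{eq:res}.
\end{proof}

\section{Counting nilpotent pairs}

Let $(E,\te)$ be a nilpotent Higgs bundle of rank $r$ and generic Jordan type $\la=(1^{r_1},\dots,t^{r_t})$. Put
\[E_k=E/\ker\te^{k-1},\qquad N_k=\ker\te^k/\ker\te^{k-1},\qquad F_k=N_k(-(k-1)D).\]
These are vector bundles, and $\rk N_k=\la_k'$. The field induces maps $\te_k:E_k(-D)\to E_k$ with kernel $N_k(-D)$, and injections $N_{k+1}(-D)\to N_k$. The injections make $F=(F_k)$ a chain of type $\ur$, which we call the \emph{kernel chain} of $(E,\te)$. We have
\begin{equation}\label{eq:deg}
-\deg E=-\sum_k\big(\deg F_k+l(k-1)\la_k'\big)=\sum_ii\,d_i(F)-l\,n(\la').
\end{equation}

\begin{proposition}\label{pr:fiber}
Let $F$ be a chain of type $\ur$. The nilpotent pairs equipped with an isomorphism between their kernel chain and $F$ have volume
\[q^{\chi(F,F)+(g-1)\ang{\la,\la}+\frac l2(r^2-\ang{\la,\la})}.\]
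\end{proposition}

\begin{proof}
Start from $E_{t+1}=0$. Given $(E_{k+1},\te_{k+1})$, a choice of $(E_k,\te_k)$ is the same as a completion of the diagram
\[
\begin{tikzcd}
0\rar&N_{k+1}(-D)\rar\dar[hook]&E_{k+1}(-D)\rar\arrow[d,dashed,"\varphi"]&\im\te_{k+1}\rar\dar[hook]&0\\
0\rar&N_k\rar[dashed]&E_k\arrow[r,dashed,"\pi"]&E_{k+1}\rar&0.
\end{tikzcd}
\]
Indeed, $\te_k$ factors uniquely as $\varphi\pi$. Conversely, in any completion $\varphi$ is injective, so $\varphi\pi$ has kernel $N_k(-D)$. It induces $\te_{k+1}$ on the quotient, and the prescribed injection $N_{k+1}(-D)\to N_k$.

By Lemma \ref{lm:ext}, the completions have volume $q^{-\chi(\coker\te_{k+1},N_k)}$. The sheaf $\coker\te_{k+1}$ has the same rank as $N_{k+1}(-D)$, and its degree is $\deg N_{k+1}(-D)+l\rk E_{k+1}$. Hence
\begin{align*}
-\chi(\coker\te_{k+1},N_k)&=-\chi(F_{k+1},F_k)+l\la_k'\rk E_{k+1}\\
&=\chi(\gr_kF,F_k)+(g-1)(\la_k')^2+l\la_k'\sum_{j>k}\la_j'.
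\end{align*}
Summing over $k$ gives the stated exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Duality identifies positive nilpotent pairs of degree $d$ with negative ones of degree $-d$, and it preserves the Jordan type. Negativity passes to subsheaves and extensions. As $l\le0$, it is also preserved by twisting with $D$. So $E$ is negative if and only if $F_1=\ker\te$ is negative.

Put $u_i=q^{-r_{<i}}z^i$, so that $W_u(F)=q^{\chi(F,F)}z^{\sum id_i(F)}$. By Proposition \ref{pr:fiber}, \eqref{eq:deg} and \eqref{eq:chains}, the pairs of type $\la$ contribute
\[(-q^\oh)^{(2g-2-l)\ang{\la,\la}}z^{-l\,n(\la')}J_\ur(u)G_\ur(u)w^{|\la|}\]
to $\sI^+_{D,\nil}$. By Proposition \ref{pr:partial}, $G_\ur(u)=H_\la(z)$. Finally,
\[J_\ur(u)=\prod_{i\le j}\prod_{k=1}^{r_j}Z^*\big(q^{-k-(r_i+\dots+r_{j-1})}z^{j-i}\big).\]
The $r_j$ boxes in column $i$ that lie in rows of length $j$ have arm $j-i$ and legs $r_i+\dots+r_{j-1}+k-1$, for $1\le k\le r_j$. So this product is $J_\la(z)$.
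\end{proof}

\begin{remark}\label{rm:z}
The factor $z^{-l\,n(\la')}$ cannot be omitted. For $X=\mathbb P^1$ and $l=-1$, the only positive Higgs bundle of rank $2$ and degree $0$ is $(\cO^2,0)$, and the term $\la=(1^2)$ accounts for it. Without the factor, $\la=(2)$ would add a further $q^{-1}\kappa=1/(q-1)$ to the coefficient of $w^2z^0$.
\end{remark}

\end{document}
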